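# Smoothness and uniqueness of toric mirrors: beyond the Berglund–Hübsch–Krawitz construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly proved that the Berglund–Hübsch–Krawitz (BHK) mirrors of two invertible Calabi–Yau polynomials with the same symmetry group are birational. Later work upgraded this to derived equivalence. We prove a multiple-mirror theorem for graded toric Landau–Ginzburg models that needs neither invertibility nor a Calabi–Yau condition. First, on simplicial models, a generic potential has proper critical locus if and only if its mirror does. In particular, the mirror of a quasi-smooth Calabi–Yau hypersurface in a weak Fano toric orbifold is quasi-smooth. Second, the category of matrix factorizations of the mirror does not depend on the nondegenerate potential one starts from.

## 1. Introduction

### 1.1. Known results

Let $F_A$ and $F_{A'}$ be invertible polynomials satisfying the Calabi–Yau condition. Let $G\subset SL$ be a common group of diagonal symmetries containing both exponential grading operators. Kelly [Ke, Theorem 1.1] proved that the BHK mirrors $Z_{A^T,G^T}$ and $Z_{(A')^T,G^T}$ are birational; see also [Sh, Bo, Cl2]. The strongest later results that we know of are the following.

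* Favero and Kelly [FK] proved that the two mirrors are derived equivalent when the original ambient space is Gorenstein.
* Doran, Favero and Kelly [DFK] extended this to the other toric mirror constructions for Calabi–Yau hypersurfaces. Their general equivalence holds after partial resolution, or without resolution if both hypersurfaces are assumed smooth as stacks. Kelly and Malter [KM] treat Calabi–Yau complete intersections, and again obtain an equivalence when both are assumed smooth.
* Without the Calabi–Yau condition, Favero, Kaplan and Kelly [FKK] compare the maximally graded categories of invertible polynomials under a change of one monomial. Further cases follow from known cases of homological mirror symmetry, such as [HS].

Smoothness of the mirror is known for invertible polynomials, by their classification [KS], and in the Batyrev–Borisov construction. Borisov's unification of the two constructions imposes a separate nondegeneracy condition on each side [Bo, §7].

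Artebani, Comparin and Guilbot asked whether their duality [ACG1] preserves quasi-smoothness, and found that it does not [ACG2]. In [ACG3] they leave a more general positive result to future work. Their mirrors lie in toric varieties that need not be simplicial. We show that the answer is always positive once the fans are triangulated. The numerical mirror theorems [BS, HL] do not assert such smoothness.

### 1.2. Setting

We work over $\mathbb C$, in the lattice framework of Borisov [Bo] and Clarke [Cl1]. Let $M,N$ be dual lattices of rank $r$.

**Definition.** A *dual pair* consists of lattice polytopes $\Delta\subset M_{\mathbb R}$ and $\nabla\subset N_{\mathbb R}$ with $\langle\Delta,\nabla\rangle\ge0$, for which there are $e\in M_{\mathbb Q}$ and $d\in N_{\mathbb Q}$ satisfying
$$\langle\Delta,d\rangle=\langle e,\nabla\rangle=1,\qquad e\in\operatorname{int}\operatorname{cone}\Delta,\qquad d\in\operatorname{int}\operatorname{cone}\nabla .$$

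Interiors are taken in $M_{\mathbb R}$ and $N_{\mathbb R}$, so $\nabla$ determines $e$ and $\Delta$ determines $d$. Calabi–Yau hypersurfaces correspond to the case $e\in M$, $d\in N$, $\langle e,d\rangle=1$. We assume none of these three conditions.

*Triangulations* are regular and have lattice vertices, but need not use all lattice points. A simplex is identified with its set of vertices. Given a triangulation $T$ of $\Delta$, choose a finite set $P\subset M$ containing its vertices. Put
$$U_T=\{y\in\mathbb C^P:\{v:y_v=0\}\in T\},\qquad \pi:(\mathbb C^*)^P\to\mathbb T=M\otimes\mathbb C^*,$$
where $\pi$ is induced by $P\subset M$. Let $\mathbb T_e\subset\mathbb T$ be the one-dimensional subtorus with direction $e$, and set
$$H=\ker\pi,\qquad \Gamma=\pi^{-1}(\mathbb T_e),\qquad X_T=[U_T/H].$$
Then $X_T$ is a smooth toric Deligne–Mumford stack. Neither $X_T$ nor $[U_T/\Gamma]$ depends on $P$.

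A *potential* on $X_T$ is a function
$$W=\sum_{n\in\nabla\cap N}c_ny^n,\qquad y^n=\prod_{v\in P}y_v^{\langle v,n\rangle}.$$
It is $H$-invariant and $\Gamma$-semi-invariant. *Generic* means generic among potentials whose exponents lie in a fixed set of lattice points containing the vertices of $\nabla$; any such set may be chosen. Let $\mathcal D(T,W)$ be the idempotent-completed absolute derived category of $\Gamma$-equivariant matrix factorizations of $W$ on $U_T$.

Symmetrically, a triangulation $T'$ of $\nabla$ gives a stack $X_{T'}$ with potentials $F=\sum_{m\in\Delta\cap M}b_mx^m$. If $F$ has Newton polytope $\Delta$, the models $(X_T,W)$ are the *mirrors* of $(X_{T'},F)$. Changing $F$ can change $\Delta$, and this is the source of multiple mirrors.

### 1.3. Results

**Theorem A.** *Let $(\Delta,\nabla)$ be a dual pair, with arbitrary triangulations $T$ and $T'$. A generic potential on $X_{T'}$ has proper critical locus if and only if a generic potential on $X_T$ does.*

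This property therefore depends only on the pair. We call such a pair *nondegenerate*. By Lemma 2.1, one potential with proper critical locus, on either side, suffices.

**Theorem B.** *Let $(\Delta_1,\nabla)$ and $(\Delta_2,\nabla)$ be dual pairs, with vectors $d_1,d_2$ and triangulations $T_i$ of $\Delta_i$.*

1. *If $d_1,d_2\in N$, then $d_1=d_2$.*
2. *If $d_1=d_2$ and a potential $W$ has proper critical locus on both $X_{T_1}$ and $X_{T_2}$, then $\mathcal D(T_1,W)\simeq\mathcal D(T_2,W)$.*

*In particular, if $d_1=d_2$ and both pairs are nondegenerate, the equivalence holds for generic $W$.*

For the first application, fix positive rational weights $q=(q_1,\dots,q_r)$ and any finite group $G\subset(\mathbb C^*)^r$. Call $F\in\mathbb C[x_1,\dots,x_r]$ *admissible* if

* it is $G$-invariant and weighted homogeneous of degree $1$;
* it has an isolated critical point at $0$;
* it has no monomial $x_ix_j$ with $i\ne j$.

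The last condition is automatic when $\sum q_i=1$ and $r\ge3$. Let $M$ be the lattice of $G$-invariant Laurent monomials, and let $n_j\in N$ record the exponent of $x_j$. Put $\nabla=\operatorname{conv}(n_1,\dots,n_r)$ and $W_0=\sum_jy^{n_j}$.

**Theorem C.** *Let $F$ be admissible, with Newton polytope $\Delta$. Then $(\Delta,\nabla)$ is a nondegenerate dual pair. For every triangulation $T$ of $\Delta$, the potential $W_0$ has proper critical locus on $X_T$, and $\mathcal D(T,W_0)$ depends up to equivalence only on $(q,G)$.*

*In particular, if $F_A$ and $F_{A'}$ are admissible and invertible, then*
$$\operatorname{MF}\big(F_{A^T},\,G_A^T\cdot\mathbb C^*\big)\simeq\operatorname{MF}\big(F_{(A')^T},\,G_{A'}^T\cdot\mathbb C^*\big).$$

Here $G_A^T$ is Krawitz's dual group [Kr], $\mathbb C^*$ acts with the weights of the transposed polynomial, and $\operatorname{MF}$ is the idempotent-completed category of equivariant matrix factorizations.

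For the second application, call $T$ *split* if $e=e_1+\dots+e_k$ for distinct vertices $e_i$ that lie in every maximal simplex. Then $X_T$ is a rank $k$ vector bundle over a proper toric stack, and $W=\sum y_{e_i}f_i$. Let $Z(T,W)=\{f_1=\dots=f_k=0\}$ in the base (see §5.2).

**Theorem D.**

1. *For a dual pair with split triangulations $T,T'$, the generic $Z(T',F)$ is smooth of codimension $k$ if and only if the generic $Z(T,W)$ is. (The empty stack is allowed.)*
2. *Let $\mathcal P$ be a projective toric orbifold of dimension at least $2$ with nef anticanonical bundle, and write $\operatorname{Tot}(K_{\mathcal P})=X_{T'}$. Let $Y_1,Y_2\subset\mathcal P$ be anticanonical hypersurfaces that are smooth as stacks. Their Newton polytopes $\Delta_i$ form nondegenerate dual pairs with $\nabla$ and admit split triangulations. For any such triangulations $T_i$ and generic $W$, the mirrors $Z(T_1,W)$ and $Z(T_2,W)$ are smooth proper Deligne–Mumford stacks with trivial canonical bundle. They are birational and derived equivalent.*

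**What is new.** To our knowledge, Theorem A and the smoothness statements in Theorem D are new. For mirrors, they turn the smoothness hypothesis of [DFK, KM] into a conclusion. Theorem B extends those equivalences from Calabi–Yau complete intersections to all dual pairs. Theorem C removes invertibility, the Calabi–Yau condition, and the requirements that $G$ lie in $SL$ and contain the grading operator. We claim no novelty for the birationality in Theorem D, or for derived equivalence in Kelly's original setting.

Kelly also asked whether a common group $G$ can occur with different weights. In his setting, the assumption on the grading operators says that $d_1,d_2\in N$. So Theorems B(1) and C show that it cannot.

## 2. Critical simplices

Fix a dual pair, and write $S=\Delta\cap M$ and $R=\nabla\cap N$. All pairings between $S$ and $R$ are nonnegative integers. Everything below also applies with the two sides exchanged.

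Regularity of $T$ gives a *height function* $h:S\to\mathbb Q$ such that the simplices of $T$ are exactly the sets
$$\{v\in S:\langle v,\ell\rangle+h(v)=0\},\qquad\text{where }\ell\in N_{\mathbb R}\text{ and }\langle\cdot,\ell\rangle+h\ge0\text{ on }S. \tag{2.1}$$
Unused lattice points are given large heights. Simplices are linearly independent sets.

A *boundary simplex* is one contained in a proper face of $\Delta$; the empty simplex counts. The *carrier* of $p\in\operatorname{cone}\Delta$ is the simplex whose cone contains $p$ in its relative interior. Let $O_\sigma\subset X_T$ be the orbit on which exactly the coordinates in $\sigma$ vanish.

**Lemma 2.1.** *The locus $\operatorname{Crit}W$ is proper if and only if it meets no $O_\sigma$ with $\sigma$ a boundary simplex. This condition is Zariski open in the coefficients of $W$.*

*Proof.* The stack $X_T$ is proper over $Y=\operatorname{Spec}\mathbb C[(\operatorname{cone}\Delta)^\vee\cap N]$. The fibre over the torus-fixed point is the union of the orbits of the non-boundary simplices. Since $e$ is interior, it grades the coordinate ring of $Y$ positively. The critical locus is closed and $\mathbb T_e$-invariant, so it is proper exactly when its image in $Y$ is contained in the fixed point.

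As the coefficients vary, these images form a closed family of cones. Its projectivization has closed image in the coefficient space, which proves openness. ∎

For a simplex $\sigma$ and $v\in\sigma$, put
$$s_\sigma=\sum_{u\in\sigma}u,\qquad R_v(\sigma)=\{n\in R:\langle v,n\rangle=\langle s_\sigma,n\rangle=1\},\qquad \sigma^1=\{v\in\sigma:R_v(\sigma)\neq\emptyset\}.$$
An element of $R_v(\sigma)$ pairs to $1$ with $v$ and to $0$ with the rest of $\sigma$. So these sets are disjoint. Let $D_v(\sigma)\subset N_{\mathbb R}$ be the span of the differences of elements of $R_v(\sigma)$.

Call $\sigma$ *critical* if

* **(C1)** $\langle s_\sigma,n\rangle\ge1$ for all $n\in R$, and
* **(C2)** there are linearly independent vectors $u_v\in D_v(\sigma)$, for $v\in\sigma^1$.

For $\tau\in T'$, the corresponding sets are written $S_n(\tau)$ and $\tau^1$. Part (a) of the next lemma is a version of the standard quasi-smoothness criterion; compare [ACG2].

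**Lemma 2.2.**

(a) *For generic $W$, the orbit $O_\sigma$ meets $\operatorname{Crit}W$ if and only if $\sigma$ is critical.*

(b) *Let $\sigma$ be critical and let $h:R\to\mathbb Q$ be any function. There is $\delta\in M_{\mathbb Q}$ such that, for each $v\in\sigma^1$, the minimum of $\langle\delta,\cdot\rangle+h$ on $R_v(\sigma)$ is attained at least twice.*

*Proof.* (a) By homogeneity, $W$ vanishes at its critical points. If (C1) fails, it fails at a vertex of $\nabla$. Then $W|_{O_\sigma}$ is a generic member of a basepoint-free linear system, and Bertini's theorem excludes critical points on $O_\sigma$.

Assume (C1). Then $R_v(\sigma)$ is the set of lattice points of a face of $\nabla$. Hence $\sigma^1$ and $D_v(\sigma)$ are unchanged if $R$ is replaced by the chosen set of exponents, and we make this replacement.

On $O_\sigma$, the only partial derivatives that do not vanish identically are $\partial W/\partial y_v$ for $v\in\sigma^1$. They have a common zero there exactly when the system
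$$\sum_{n\in R_v(\sigma)}c_nt^n=0\qquad(v\in\sigma^1) \tag{2.2}$$
has a solution $t\in\mathbb T$.

Choose $n_v\in R_v(\sigma)$ and solve (2.2) for the coefficients $c_{n_v}$. This defines a morphism from the space of $t$ and the remaining coefficients to the space of all coefficients. The generic system is solvable exactly when this morphism is dominant, that is, when its differential is somewhere surjective. This means that, for some $t$ and $c$, the vectors
$$\sum_{n\in R_v(\sigma)\setminus\{n_v\}}c_nt^{n-n_v}(n-n_v)\qquad(v\in\sigma^1)$$
are linearly independent. That is equivalent to (C2).

(b) Use all of $R$ as the set of exponents. The morphism above remains dominant over the algebraically closed field of Puiseux series in a variable $z$. So (2.2) has a solution over that field for $c_n=a_nz^{h(n)}$ with general $a_n\in\mathbb C^*$. Let $\delta$ be the valuation of this solution. In each equation, the least valuation of a term must occur at least twice. ∎

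## 3. Proof of Theorem A

### 3.1. A linear program

For a simplex $\theta$ satisfying (C1), consider the feasible linear program
$$\mathrm{LP}(\theta):\quad\text{minimize }\ \langle p,d\rangle=\sum_{v\in\theta}w_v\ \text{ over }\ p=\sum_{v\in\theta}w_vv\ \text{ with }\ w_v\ge0,\ \ \langle p,R\rangle\ge1 .$$

**Lemma 3.1.** *Let $p=\sum w_vv$ be an optimal solution whose support $\sigma$ is maximal. Then:*

(a) *$w_v=1$ for $v\in\sigma^1$.*

(b) *If $v\in\sigma^1$ and $n\in R$ satisfy $\langle p,n\rangle=1$ and $\langle v,n\rangle>0$, then $n\in R_v(\sigma)$.*

(c) *There are points $\beta_v\in\operatorname{conv}R_v(\sigma)$, for $v\in\sigma^1$, such that $\sum_{v\in\sigma^1}\langle i,\beta_v\rangle<1$ for every $i\in\theta\setminus\sigma$.*

*Proof.* Pairings are nonnegative integers, so lowering a coefficient greater than $1$ to $1$ preserves feasibility. Thus $w_v\le1$. If $n\in R_v(\sigma)$, then $w_v=\langle p,n\rangle\ge1$. This proves (a), and (b) follows.

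For (c), we may assume that $I=\theta\setminus\sigma$ is nonempty. If (c) fails, the image of $\sum_{v\in\sigma^1}\operatorname{conv}R_v(\sigma)$ in $\mathbb R^I$ misses the open convex set on which all coordinates are less than $1$. Separation gives a nonzero $z=\sum_{i\in I}z_i\,i$, with $z_i\ge0$, such that
$$\sum_{v\in\sigma^1}a_v\ge\sum_{i\in I}z_i,\qquad\text{where }a_v=\min_{n\in R_v(\sigma)}\langle z,n\rangle .$$
By (b), the vector $z-\sum a_vv$ is nonnegative on every $n\in R$ with $\langle p,n\rangle=1$. Hence $p+\varepsilon(z-\sum a_vv)$ is feasible for small $\varepsilon>0$. Its cost is at most that of $p$ and its support is larger, a contradiction. ∎

We use two classical facts.

* **Rado's theorem** [Ra]. Finitely many subspaces $D_v$ have linearly independent representatives if and only if $\dim\sum_{v\in J}D_v\ge|J|$ for every set $J$ of indices.
* **The Shapley–Folkman lemma** [St]. Suppose the Minkowski sum of finitely many finite sets $Q_v$ has affine dimension $k$. Then every point of $\sum\operatorname{conv}Q_v$ can be written as $\sum b_v$, with $b_v\in\operatorname{conv}Q_v$ for all $v$ and $b_v\in Q_v$ for all but at most $k$ indices.

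**Lemma 3.2.** *In Lemma 3.1, if $\theta$ is critical, then so is $\sigma$.*

*Proof.* Feasibility of $p$ gives (C1). For (C2) we check Rado's condition. Given $J\subset\sigma^1$, put $J'=J\cap\theta^1$ and $J''=J\setminus\theta^1$. Let $\rho:N_{\mathbb R}\to\mathbb R^I$ be the pairing with $I=\theta\setminus\sigma$.

For $v\in J'$ we have $D_v(\theta)\subset D_v(\sigma)\cap\ker\rho$. So the kernel of $\rho$ on $\sum_{v\in J}D_v(\sigma)$ has dimension at least $|J'|$.

For $v\in J''$ the set $R_v(\theta)$ is empty, so $Q_v=\rho(R_v(\sigma))$ consists of nonzero vectors in $\mathbb Z_{\ge0}^I$. Suppose that $\dim\sum_{v\in J''}\rho(D_v(\sigma))<|J''|$. By Shapley–Folkman, $\sum_{v\in J''}\rho(\beta_v)$ is then a sum of nonnegative vectors, at least one of which lies in some $Q_v$. So it has a coordinate at least $1$, contradicting Lemma 3.1(c).

Thus the image of $\sum_{v\in J}D_v(\sigma)$ under $\rho$ has dimension at least $|J''|$. Adding the dimensions of the kernel and the image gives Rado's condition. ∎

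### 3.2. Transferring a critical simplex to the mirror

By Lemmas 2.1 and 2.2(a) and symmetry, Theorem A follows from the next proposition.

**Proposition 3.3.** *If $T$ has a critical boundary simplex, then so does $T'$.*

*Proof.* **Step 1: an extremal choice.** Among the critical boundary simplices of $T$, choose one whose linear program has the smallest optimal value. Let $p=\sum_{v\in\sigma}w_vv$ be an optimal solution with maximal support $\sigma$. By Lemma 3.2, $\sigma$ is a critical boundary simplex.

Put $\mu=p-e$. It is nonnegative on $\nabla$, and it is nonzero because $e$ is interior. Since $d$ is interior, $\langle\mu,d\rangle>0$. The set
$$\Theta=\{n\in R:\langle p,n\rangle=1\}=R\cap\mu^\perp$$
lies in a proper face of $\nabla$. By Lemma 3.1 it contains each $R_v(\sigma)$, and
$$\langle v,n\rangle=0\qquad\text{for }v\in\sigma^1,\ n\in\Theta\setminus R_v(\sigma). \tag{3.1}$$

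Choose a nonzero $\lambda\in N_{\mathbb R}$ that is nonnegative on $\Delta$ and zero on $\sigma$. Then $\langle\mu,\lambda\rangle=-\langle e,\lambda\rangle<0$. So for a suitable $t>0$, the vector $\nu=d+t\lambda$ satisfies
$$\langle\mu,\nu\rangle=0,\qquad\langle m,\nu\rangle\ge1\ \ (m\in S),\qquad\langle v,\nu\rangle=1\ \ (v\in\sigma). \tag{3.2}$$

**Step 2: an inequality.** Suppose that $n_v,n_v'\in R_v(\sigma)$, for $v\in\sigma^1$, have linearly independent differences $n_v-n_v'$. Suppose that $\delta\in M_{\mathbb R}$ is nonnegative on $\Theta$ and vanishes on all the $n_v$ and $n'_v$. We claim that $\langle\delta,\nu\rangle\ge0$.

Adding a multiple of $\mu$ to $\delta$ changes neither the hypotheses nor the conclusion. So assume $\langle\delta,\lambda\rangle=0$. Then $\langle\delta,\nu\rangle=\langle\delta,d\rangle$.

For small $\varepsilon>0$, the vector $\mu+\varepsilon\delta$ is nonnegative on $R$. The point $p+\varepsilon\delta$ lies in $\lambda^\perp$, so it is not interior to $\operatorname{cone}\Delta$. The segment joining $e$ to this point therefore meets the boundary of the cone at a point
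$$p'=e+\kappa(\mu+\varepsilon\delta),\qquad0<\kappa\le1,$$
and $p'\to p$ as $\varepsilon\to0$. So for small $\varepsilon$ the carrier $\sigma^+$ of $p'$ is a boundary simplex containing $\sigma$. Moreover $\langle p',n\rangle\ge1$ on $R$, with equality at all $n_v$ and $n'_v$.

The simplex $\sigma^+$ is critical. Indeed, (C1) for $\sigma$ gives (C1) for $\sigma^+$, and also shows that $R_i(\sigma^+)=\emptyset$ for $i\in\sigma^+\setminus\sigma$. If $v\in\sigma$ and $R_v(\sigma^+)\ne\emptyset$, then $v\in\sigma^1$ and the coefficient of $v$ in $p'$ is at least $1$. The equalities $\langle p',n_v\rangle=\langle p',n_v'\rangle=1$ then force $n_v,n_v'\in R_v(\sigma^+)$. This gives (C2).

Since $p'$ is feasible for $\mathrm{LP}(\sigma^+)$, the choice in Step 1 gives
$$\langle\mu,d\rangle\le\kappa\langle\mu+\varepsilon\delta,d\rangle\le\langle\mu+\varepsilon\delta,d\rangle .$$
This proves the claim.

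**Step 3: a boundary simplex of $T'$.** Let $h:R\to\mathbb Q$ be a height function for $T'$. Let $\mathcal F$ be the set of $\delta\in M_{\mathbb R}$ such that
$$\langle\delta,n\rangle+h(n)\ge0\qquad(n\in\Theta),$$
with equality for at least two elements of each $R_v(\sigma)$, $v\in\sigma^1$.

For $\delta\in\mathcal F$, the set of $n\in\Theta$ at which equality holds is a boundary simplex of $T'$. To see this, add a large multiple of $\mu$ to $\delta$ and use (2.1) for $T'$. In particular, this equality set is linearly independent.

The set $\mathcal F$ is nonempty. Start with $\delta$ from Lemma 2.2(b), and add multiples of the vectors $v\in\sigma^1$ to make each of the minima zero. Then add a large multiple of $\sum_{v\in\sigma\setminus\sigma^1}v$. This vector vanishes on every $R_v(\sigma)$, and it is positive on the rest of $\Theta$ by (3.1) and (C1).

The set $\mathcal F$ is a finite union of polyhedra, one for each choice of pairs $n_v\ne n'_v$ at which equality is required. For a nonempty polyhedron the chosen points are linearly independent. By Step 2, $\nu$ is then nonnegative on its recession cone. Hence $\langle\cdot,\nu\rangle$ attains a minimum on $\mathcal F$, say at $\delta_0$.

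Let $\theta'\in T'$ be the equality set of $\delta_0$. Call $B_v=\theta'\cap R_v(\sigma)$, for $v\in\sigma^1$, its *blocks*. Each block has at least two elements.

We can move $\delta_0$ slightly in any direction of $(\theta')^\perp$ and stay in $\mathcal F$. Minimality therefore gives
$$\nu=\sum_{n\in\theta'}\gamma_nn$$
for some real numbers $\gamma_n$. If $n$ is not in a block of size two, we can also move $\delta_0$ within $\mathcal F$ so that only the equality at $n$ is lost. Hence $\gamma_n\ge0$ for such $n$.

For a block $B_v=\{n,n'\}$, equations (3.1) and (3.2) give $\gamma_n+\gamma_{n'}=1$. Whenever one of these two coefficients is negative, replace it by $0$ and the other by $1$. Call the resulting vector $\nu'$. Its coefficients are nonnegative, and their sum is still
$$\langle e,\nu\rangle=\langle p,\nu\rangle=\sum_{v\in\sigma}w_v .$$

Also $\langle m,\nu'\rangle\ge1$ for all $m\in S$. This is clear if $m$ pairs positively with some $n$ whose coefficient was lowered to $1$. Otherwise $\langle m,\nu'\rangle\ge\langle m,\nu\rangle\ge1$. Thus $\nu'$ is feasible for $\mathrm{LP}(\theta')$.

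**Step 4: a critical face of $\theta'$.** Since $\theta'\subset\Theta$, any feasible point $\xi$ of $\mathrm{LP}(\theta')$ has cost
$$\langle e,\xi\rangle=\langle p,\xi\rangle=\sum_{v\in\sigma}w_v\langle v,\xi\rangle\ge\sum_{v\in\sigma}w_v .$$
The point $\nu'$ attains this bound. Consequently every optimal $\xi$ satisfies $\langle v,\xi\rangle=1$ for all $v\in\sigma$.

Take an optimal $\xi$ with maximal support $\tau$. This is a boundary simplex of $T'$ satisfying (C1). It remains to prove (C2).

By Lemma 3.1, each $n\in\tau^1$ has coefficient $1$ in $\xi$, and there are $\beta_n\in\operatorname{conv}S_n(\tau)$ with
$$\sum_{n\in\tau^1}\langle\beta_n,i\rangle<1\qquad(i\in\theta'\setminus\tau). \tag{3.3}$$
For $n\in\tau^1$, let $\sigma_n=\{v\in\sigma:\langle v,n\rangle>0\}$. This set is nonempty by (C1) for $\sigma$. It is contained in $S_n(\tau)$, because $\langle v,\xi\rangle=1$ and $n$ has coefficient $1$. In particular, the sets $\sigma_n$ are disjoint. Let $J=\{n\in\tau^1:|\sigma_n|=1\}$. We define $u_n\in D_n(\tau)$ as follows.

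* For $n\in\tau^1\setminus J$, let $u_n$ be the difference of two distinct elements of $\sigma_n$. These vectors are linearly independent, since $\sigma$ is.
* For $n\in J$, write $\sigma_n=\{v_n\}$ and put $u_n=v_n-\beta_n$.

If $n\in J$, then $n$ lies in the block $B_{v_n}$. Choose another element $n^*$ of that block. It pairs to $1$ with $v_n$ and to $0$ with the rest of $\sigma$. Since $v_n\in S_n(\tau)$, we have $n^*\notin\tau$. For $k\in\tau^1$ and $n\in J$,
$$\langle u_k,n^*\rangle=\begin{cases}0,&k\notin J,\\ \delta_{kn}-\langle\beta_k,n^*\rangle,&k\in J.\end{cases}$$

By (3.3), the nonnegative matrix $(\langle\beta_k,n^*\rangle)_{k,n\in J}$ has all column sums less than $1$. So the matrix $(\langle u_k,n^*\rangle)_{k,n\in J}$ is invertible. In any linear relation among the $u_k$, the coefficients indexed by $J$ therefore vanish, and then so do the others. This proves (C2) for $\tau$. ∎

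## 4. Proof of Theorem B

The strategy of partially compactifying and then varying the GIT quotient is due to Favero and Kelly [FK]. The idea of controlling the added boundary through connectedness of the critical locus appears in [DFK]. The new ingredient is the following proposition, which holds for every dual pair and every potential. Its proof is a flow argument in the style of Białynicki-Birula.

**Proposition 4.1.** *Every connected component $C$ of $\operatorname{Crit}W\subset X_T$ meets an orbit $O_\sigma$ with $e\in\operatorname{cone}\sigma$.*

*Proof.* A maximal simplex $\hat\sigma$ gives an étale chart $\mathbb C^{\hat\sigma}\to X_T$. Write $e=\sum_{v\in\hat\sigma}a_vv$. In this chart, $W$ is homogeneous of degree $1$ for the weights $a_v$. The flow of $e$ is $y_v\mapsto t^{a_v}y_v$, for real $t>0$, and it preserves $C$.

For $\tau\in T$, let $\tau^+\supset\tau$ be the carrier of $s_\tau+\varepsilon e$ for small $\varepsilon>0$. Then $e\in\operatorname{span}\tau^+$, with positive coefficients on $\tau^+\setminus\tau$. So as $t\to0$, every point of $O_\tau$ flows to a point of $O_{\tau^+}$. In particular, $C$ meets an orbit $O_\sigma$ with $e\in\operatorname{span}\sigma$.

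For such a simplex, write $e=\sum_{v\in\sigma}a_vv$ and set $\varphi(\sigma)=\sum a_vh(v)$, where $h$ is a height function for $T$. Among these simplices whose orbit meets $C$, choose $\sigma$ with $\varphi(\sigma)$ maximal. Pick $x\in C\cap O_\sigma$, and put
$$I=\{v:a_v<0\},\qquad J=\{v:a_v>1\}.$$
We must show that $I$ is empty. Suppose it is not.

Let $p=\sum_v\min(1,\max(0,a_v))\,v$. Then $\langle p,n\rangle\ge1$ for every $n\in R$. This is clear if $n$ pairs positively with an element of $J$, and otherwise $\langle p,n\rangle\ge\langle e,n\rangle=1$. So $p-e$ is nonzero and nonnegative on $\nabla$. Pairing it with the interior vector $d$ gives
$$\sum_{j\in J}(a_j-1)<\sum_{i\in I}|a_i|. \tag{4.1}$$

Work in a chart with $\hat\sigma\supset\sigma$, and consider the affine subspace $L=x+\mathbb C^I$. Give its coordinates the positive weights $|a_i|$. The restriction of $\partial W/\partial y_j$ to $L$ is homogeneous of degree $a_j-1$ and vanishes at $x$. So it is identically zero unless $j\in J$.

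Suppose that $x$ is the only critical point in $L$. For $b>0$, restrict to the subspace of $L$ spanned by the coordinates of weight greater than $b$. The equations of degree at most $b$ vanish identically there. Counting dimensions gives
$$\#\{j\in J:a_j-1>b\}\ge\#\{i\in I:|a_i|>b\}.$$
Integrating over $b>0$ contradicts (4.1).

So there is a critical point $x'\in L$ other than $x$. It flows to $x$ as $t\to\infty$, hence lies in $C$. It belongs to an orbit $O_\tau$ with $\tau\subset\sigma$ and $\emptyset\ne\sigma\setminus\tau\subset I$. Letting $t\to0$, we see that $C$ meets $O_{\tau^+}$.

Write $e=\sum_{v\in\tau^+}a'_vv$, and let $\ell$ cut out $\sigma$ as in (2.1). Then $\varphi(\sigma)=-\langle e,\ell\rangle$, so
$$\varphi(\tau^+)-\varphi(\sigma)=\sum_{v\in\tau^+\setminus\tau}a_v'\big(\langle v,\ell\rangle+h(v)\big).$$
The coefficients $a_v'$ in this sum are positive. Maximality of $\varphi(\sigma)$ therefore forces $\tau^+\subset\sigma$. By uniqueness of the expansion of $e$ in $\sigma$, we get $a_v\ge0$ on $\sigma\setminus\tau$. This contradicts $\emptyset\ne\sigma\setminus\tau\subset I$. ∎

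We use two published results on factorization categories.

**(F1) Variation of GIT.** *If $T$ and $T^*$ triangulate the same polytope $\Delta$ of a dual pair, then $\mathcal D(T,W)\simeq\mathcal D(T^*,W)$ for every $W$.*

This is the balanced case of the wall-crossing theorem [BFK, Theorem 3.5.2]; see also [HW] and [FK, §4]. To check its hypotheses, take $P=\Delta\cap M$. The sets $U_T$ are the semistable loci of the GIT chambers for $H$ acting on $\mathbb C^P$. Each wall crossing is governed by a one-parameter subgroup of $H$, that is, by a relation $\sum b_vv=0$. This subgroup is central in $\Gamma$ and fixes $W$. Its weights sum to $\sum b_v=\langle\sum b_vv,d\rangle=0$, which is the condition for an equivalence.

**(F2) Locality.** *If $W\neq0$, restriction to a $\Gamma$-invariant open subset containing $\operatorname{Crit}W$ is an equivalence of factorization categories.*

This is [Or, Proposition 1.14], in the equivariant form of [FK, §3], combined with the equivalence between factorization and singularity categories [Hi, §3].

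*Proof of Theorem B.* (1) The vector $d_2$ is interior to $\operatorname{cone}\nabla$, so it is positive on the vertices of $\Delta_1$. Being integral, it is at least $1$ on them. Thus $d_2-d_1$ is nonnegative on $\Delta_1$. If $d_1\ne d_2$, then $\langle e,d_2-d_1\rangle>0$, because $e$ is interior to $\operatorname{cone}\Delta_1$. Exchanging the indices gives the opposite inequality, a contradiction.

(2) Let $\tilde\Delta=\operatorname{conv}(\Delta_1\cup\Delta_2)$. Then $(\tilde\Delta,\nabla)$ is a dual pair. Give the vertices of $\tilde\Delta$ outside $\Delta_i$ large generic heights. This produces a triangulation $\tilde T_i$ of $\tilde\Delta$ containing $T_i$ as a subcomplex. Thus $X_{T_i}$ is open in $X_{\tilde T_i}$.

Let $K$ be the critical locus of $W$ on $X_{\tilde T_i}$. The subset $K\cap X_{T_i}$ is open in $K$. It is proper by hypothesis, so it is also closed.

By Proposition 4.1, each connected component of $K$ meets an orbit $O_\sigma$ with $e\in\operatorname{cone}\sigma$. Since $e$ is interior to $\operatorname{cone}\Delta_i$, the relative interior of $\operatorname{cone}\sigma$ meets $\operatorname{cone}\Delta_i$. So $\sigma\in T_i$. Hence every component of $K$ meets $X_{T_i}$, and therefore $K\subset X_{T_i}$.

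Applying (F2), (F1) and (F2) gives
$$\mathcal D(T_1,W)\simeq\mathcal D(\tilde T_1,W)\simeq\mathcal D(\tilde T_2,W)\simeq\mathcal D(T_2,W).\qquad∎$$

## 5. Applications

### 5.1. Proof of Theorem C

Here $e=(1,\dots,1)$, and $d=\sum q_jn_j$ is interior to $\operatorname{cone}\nabla$. To obtain a dual pair, we must show that $e$ is interior to $\operatorname{cone}\Delta$.

Suppose it is not. Then there is a nonzero $\lambda\in\mathbb R^r$ with $\langle\Delta,\lambda\rangle\ge0$ and $\sum\lambda_j\le0$. In particular, $\lambda$ has a negative coordinate. Minimize $\sum\gamma_j$ over $\gamma\in\mathbb R^r_{\ge0}$ subject to $\langle\Delta,\gamma\rangle\ge1$. Moving an optimal solution along $\lambda$ if necessary, we obtain an optimal $\gamma$ for which $I=\{i:\gamma_i=0\}$ is nonempty.

By feasibility, $F$ vanishes on $\mathbb C^I$. Let $J$ be the set of $j\notin I$ for which $\partial F/\partial x_j$ is not identically zero on $\mathbb C^I$. Since the critical point is isolated, $|J|\ge|I|$. For $j\in J$, the polynomial $F$ has a monomial $x_jx_I^\alpha$, so $\gamma_j\ge1$.

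Any monomial of $F$ that has $\gamma$-degree exactly $1$ and involves some $x_j$ with $j\in J$ is therefore of the form $x_jx_I^\alpha$. By admissibility, $|\alpha|\ge2$. So for small $\varepsilon>0$, adding $\varepsilon$ to the coordinates in $I$ and subtracting $2\varepsilon$ from those in $J$ preserves feasibility. It changes the cost by $\varepsilon(|I|-2|J|)<0$, a contradiction. Thus $(\Delta,\nabla)$ is a dual pair.

For the trivial triangulation $T'$ of $\nabla$ we have $X_{T'}=[\mathbb C^r/G]$, on which $F$ has proper critical locus. By Lemma 2.1 and Theorem A, a generic potential $\sum c_jy^{n_j}$ has proper critical locus on $X_T$. The $n_j$ are linearly independent, so the torus rescales all the $c_j$ to $1$. Hence $W_0$ has proper critical locus. Theorem B(2) now shows that $\mathcal D(T,W_0)$ depends only on $(q,G)$.

If $F=F_A$ is invertible, then $\Delta$ is the simplex whose vertices are the rows of $A$. For its trivial triangulation,
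$$U_T=\mathbb C^r,\qquad W_0=\sum_j\prod_iy_i^{a_{ij}}=F_{A^T},\qquad H=\{\exp(2\pi i\,sA^{-1}):s\in M\}=G_A^T .$$
The weights of $F_{A^T}$ are $eA^{-1}$, so $\Gamma=G_A^T\cdot\mathbb C^*$. This gives the last assertion. ∎

### 5.2. Proof of Theorem D

(1) Let $T$ be split, and take $P$ to be its vertex set. Note that $k=\langle e,d\rangle$ is the same on both sides. We have $U_T=\mathbb C^k\times U'$, where the first factor has coordinates $y_{e_i}$. The base $[U'/H]$ is the closure of the orbit of the non-boundary simplex $\{e_1,\dots,e_k\}$, so it is proper.

Each $n\in R$ satisfies $\sum_i\langle e_i,n\rangle=1$. Hence $W=\sum y_{e_i}f_i$ for functions $f_i$ on $U'$. The critical locus is given by
$$f_1=\dots=f_k=0,\qquad\sum y_{e_i}\,df_i=0 .$$
It is proper exactly when the $df_i$ are independent along $Z=Z(T,W)$, that is, when $Z$ is smooth of codimension $k$. So (1) follows from Theorem A.

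We record two further facts for such a smooth $Z$. First, $\Gamma=H\times\mathbb C^*$, where the second factor dilates the fibres. The theorem of Isik, Shipman and Hirano [Hi, Proposition 4.8] identifies the derived category of the zero locus of a regular equivariant section with the dilation-equivariant factorization category on the dual bundle. Here it gives
$$\mathcal D(T,W)\simeq D^b(\operatorname{coh}Z). \tag{5.1}$$
Second, by adjunction, $\omega_Z^{-1}$ is the line bundle of the character $\prod_{v\in P}t_v$ of $H$. If $d\in N$, this character is $d\circ\pi$, so it is trivial on $H$.

(2) Let $u_\rho\in N_0$ be the marked ray generators of $\mathcal P$. Put
$$N=N_0\oplus\mathbb Z,\qquad d=(0,1)\in N,\qquad e=(0,1)\in M,\qquad\nabla=\operatorname{conv}\{(u_\rho,1)\}.$$
Since $-K_{\mathcal P}$ is nef and $\mathcal P$ is projective, the fan induces a regular triangulation $T'$ of $\nabla$, with $d$ in every maximal simplex. We have $X_{T'}=\operatorname{Tot}(K_{\mathcal P})$. An anticanonical hypersurface $Y=\{f=0\}$ gives the potential $F=x_df$. Let $\Delta$ be its Newton polytope.

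We claim that $e$ is interior to $\operatorname{cone}\Delta$ when $Y$ is smooth. Otherwise choose $\lambda\ne0$ with $\langle\Delta,\lambda\rangle\ge0$ and $\langle e,\lambda\rangle\le0$. Then $\lambda\notin\operatorname{cone}\nabla$. So for some $t>0$, the point $\nu=d+t\lambda$ has a boundary simplex $\tau\in T'$ as its carrier. Writing $\nu=\sum_{n\in\tau}\gamma_nn$, we have
$$\gamma_n>0,\qquad\sum\gamma_n\le1,\qquad\langle\Delta,\nu\rangle\ge1 .$$
Thus every monomial of $f$ vanishes on the stratum of $\tau$. By smoothness, some monomial vanishes there to order exactly one. This forces $\gamma_n\ge1$ for some $n$. Hence $\tau=\{n\}$ and $x_n$ divides $f$.

Now $Y$ is connected, because $H^1(\mathcal P,K_{\mathcal P})=0$ in dimension at least $2$. Being smooth, it must equal the toric divisor $\{x_n=0\}$. Then the sum of the other toric divisors is linearly trivial, which is impossible on a projective orbifold. This proves the claim.

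So both $(\Delta_i,\nabla)$ are dual pairs. They are nondegenerate, by Lemma 2.1 and the description of the critical locus in (1). Giving the interior lattice point $e\in\Delta_i$ a very negative height produces a split triangulation. By (1) and the adjunction computation, the generic mirrors are smooth and proper, with trivial canonical bundle. By Theorem B and (5.1), they are derived equivalent.

Finally, both mirrors meet the open torus $\mathbb T/\mathbb T_e$ in the same hypersurface. Neither contains a toric divisor $\{y_v=0\}$ with $v\ne e$. Indeed, that would make $v-e$ nonnegative on $\nabla$, while $\langle v-e,d\rangle=0$ and $d$ is interior. So the common hypersurface is dense in both mirrors, and they are birational. ∎

To recover Kelly's theorem, take $\mathcal P=[\mathbb P(q)/\tilde G]$, $W=W_0$, and the star subdivisions of the two Newton simplices at $e$.

## 6. Examples

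**Triangulating is necessary.** In $\mathbb P^2\times\mathbb P^1$, take a generic combination of the eight monomials $x_i^3z_j^2$ and $x_2^2x_iz_j^2$, with $i,j\in\{0,1\}$. Along the base locus $x_0=x_1=0$, the two normal derivatives are quadrics in $z$ with no common zero. So the hypersurface is smooth.

The four monomials $x_2^2x_iz_j^2$ span a square facet of $\Delta$. In their product, every variable has exponent at least $2$. So, on the fan over the faces of $\Delta$, the mirror polynomial vanishes to order at least two where the four corresponding coordinates vanish. That mirror is not quasi-smooth, a failure of the kind found in [ACG2]. Once the square is cut into two triangles, one of $x_0,x_1$ occurs exactly once in each triangle, and neither triangle is critical.

**A threefold with no BHK mirror.** A generic hypersurface of degree $15$ in $\mathbb P(1,1,3,4,6)$ is quasi-smooth. Indeed, along the base locus $x_0=x_1=x_2=0$, its partial derivatives include $ax_3^3+bx_4^2$ and $cx_3^2x_4$.

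For $i=3,4$, the only monomials of degree $15$ of the form $x_i^k$ or $x_i^kx_j$ are $x_3^3x_2$ and $x_4^2x_2$. By the classification in [KS], the family contains no invertible polynomial. Theorem D still gives a smooth Calabi–Yau orbifold mirror for each quasi-smooth member. With $W=W_0$, all these mirrors are birational and derived equivalent.

**A pair that is neither Calabi–Yau nor Gorenstein.** The polynomials
$$x^5z+z^3+y^{18}w+w^5\qquad\text{and}\qquad x^6w+w^5+y^{15}z+z^3$$
both have weights $\frac1{45}(6,2,15,9)$ in the variables $(x,y,z,w)$. Theorem C with $G$ trivial shows that their transposes
$$x^5+xz^3+y^{18}+yw^5\qquad\text{and}\qquad x^6+xw^5+y^{15}+yz^3$$
have equivalent categories of maximally graded matrix factorizations.

## References

[ACG1] M. Artebani, P. Comparin, R. Guilbot, *Families of Calabi–Yau hypersurfaces in $\mathbb Q$-Fano toric varieties*, arXiv:1501.05681.

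[ACG2] M. Artebani, P. Comparin, R. Guilbot, *Quasismooth hypersurfaces in toric varieties*, arXiv:1802.06594.

[ACG3] M. Artebani, P. Comparin, R. Guilbot, *Calabi–Yau complete intersections associated to good pairs of generalized nef partitions*, arXiv:2602.14851.

[BFK] M. Ballard, D. Favero, L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. reine angew. Math. 746 (2019).

[Bo] L. Borisov, *Berglund–Hübsch mirror symmetry via vertex algebras*, Comm. Math. Phys. 320 (2013), arXiv:1007.2633.

[BS] V. Batyrev, K. Schaller, *Mirror symmetry for quasi-smooth Calabi–Yau hypersurfaces in weighted projective spaces*, arXiv:2006.04465.

[Cl1] P. Clarke, *Duality for toric Landau–Ginzburg models*, Adv. Theor. Math. Phys. 21 (2017).

[Cl2] P. Clarke, *A proof of the birationality of certain BHK-mirrors*, arXiv:1312.2922.

[DFK] C. Doran, D. Favero, T. Kelly, *Equivalences of families of stacky toric Calabi–Yau hypersurfaces*, Proc. Amer. Math. Soc. 146 (2018), arXiv:1503.04888.

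[FK] D. Favero, T. Kelly, *Derived categories of BHK mirrors*, Adv. Math. 352 (2019), arXiv:1602.05876.

[FKK] D. Favero, D. Kaplan, T. Kelly, *Exceptional collections for mirrors of invertible polynomials*, Math. Z. 304 (2023).

[Hi] Y. Hirano, *Derived Knörrer periodicity and Orlov's theorem for gauged Landau–Ginzburg models*, Compos. Math. 153 (2017).

[HL] A. Harder, S. Lee, *Irregular Hodge numbers of stacky Clarke mirror pairs*, arXiv:2408.09016.

[HS] M. Habermann, J. Smith, *Homological Berglund–Hübsch mirror symmetry for curve singularities*, arXiv:1903.01351.

[HW] M. Herbst, J. Walcher, *On the unipotence of autoequivalences of toric complete intersection Calabi–Yau categories*, Math. Ann. 353 (2012).

[Ke] T. Kelly, *Berglund–Hübsch–Krawitz mirrors via Shioda maps*, Adv. Theor. Math. Phys. 17 (2013), arXiv:1304.3417.

[KM] T. Kelly, A. Malter, *Toric exoflops and categorical resolutions*, arXiv:2407.19822.

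[Kr] M. Krawitz, *FJRW rings and Landau–Ginzburg mirror symmetry*, arXiv:0906.0796.

[KS] M. Kreuzer, H. Skarke, *On the classification of quasihomogeneous functions*, Comm. Math. Phys. 150 (1992).

[Or] D. Orlov, *Triangulated categories of singularities and D-branes in Landau–Ginzburg models*, Proc. Steklov Inst. Math. 246 (2004).

[Ra] R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942).

[Sh] M. Shoemaker, *Birationality of Berglund–Hübsch–Krawitz mirrors*, Comm. Math. Phys. 331 (2014), arXiv:1209.5016.

[St] R. Starr, *Quasi-equilibria in markets with non-convex preferences*, Econometrica 37 (1969).
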